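\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}

\title[Non-local Allen-Cahn layers with arbitrary kernels]{Sharp decay and energy asymptotics for non-local Allen-Cahn layers with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the increasing solutions of
$$
\mathrm{p.v.}\int_\R (u(x)-u(y))K(x-y)\,dy+W'(u(x))=0,\qquad x\in\R,
$$
that connect the two wells of $W$, when $K$ is any even, non-integrable L\'evy kernel. For non-degenerate wells, the distance of $u$ from the wells is always comparable to the tail of a resolvent kernel. If $K(z)=O(|z|^{-1-2s})$ at infinity and $W\in C^{2,\beta}$, then $u'$ is comparable to a local average of the Green function when $\beta>1/(1+2s)$, and this can fail for $\beta=1/(1+2s)$. For wells that degenerate like a power we obtain an explicit two-sided formula, again for every kernel. We also determine the exact growth of the energy, which answers a question of Cozzi and Passalacqua.
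\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and setting of the problem}

This paper deals with the behaviour at infinity and the energy of a one-dimensional phase transition in a medium with long-range interactions. Our aim is to obtain matching upper and lower estimates for every interaction kernel, however irregular, sparse or slowly decaying it may be.

For an interval $\Omega\subseteq\R$, the energy is
$$
\E_K(u,\Omega):=\frac14\iint_{\R^2\setminus(\R\setminus\Omega)^2}|u(x)-u(y)|^2K(x-y)\,dxdy+\int_\Omega W(u)\,dx.
$$
Our standing assumptions on the measurable kernel $K\ge0$ are only
\begin{gather}
\int_\R\min\{1,z^2\}K(z)\,dz<\infty,\qquad\int_\R K(z)\,dz=\infty,\tag{K0}\\
K(z)=K(-z).\tag{K1}
\end{gather}
In the literature, (K0) is usually replaced by one of the stronger conditions
\begin{gather}
\lambda\chi_{(-r_0,r_0)}(z)|z|^{-1-2s}\le K(z)\le\Lambda|z|^{-1-2s},\tag{K2}\\
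\lambda|z|^{-1-2s}\le K(z)\le\Lambda|z|^{-1-2s},\tag{K2$'$}
\end{gather}
where $s\in(0,1)$ and $\lambda,\Lambda,r_0>0$. The potential $W:\R\to[0,\infty)$ is always of class $C^{2,\beta}_{\rm loc}$, with $\beta\in(0,1]$, and satisfies
\begin{gather}
W>0\quad\text{in }(-1,1),\tag{W1}\\
W(\pm1)=W'(\pm1)=0.\tag{W2}
\end{gather}
It need not be even. The wells are called non-degenerate if
\begin{equation}
m_\pm:=W''(\pm1)>0.\tag{W3}
\end{equation}
The Euler-Lagrange equation of $\E_K$ is
\begin{equation}\label{EL}
Lu=W'(u)\quad\text{in }\R,\qquad Lu(x):=\frac12\int_\R\big(u(x+z)+u(x-z)-2u(x)\big)K(z)\,dz.
\end{equation}

For $K(z)=|z|^{-1-2s}$, increasing solutions joining $-1$ to $1$ were constructed in \cite{CSM,PSV,CS}, and the first term of their expansion at infinity was found in \cite{GM,DPV,DFV}. Kernels for which the transition has finite total energy were treated in \cite{AB}.

Our starting point is the theorem of Cozzi and Passalacqua \cite[Theorem 1]{CP}. Under (K2), (W3) and for even $W$, it provides an increasing minimizer $u_0$, unique up to translations, with
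\begin{equation}\label{old}
1-|u_0(x)|\le C|x|^{-2s},\qquad u_0'(x)\le C|x|^{-1-2s},\qquad\E_K(u_0,[-R,R])\le C\Psi_s(R)
\end{equation}
for large $|x|$ and $R$. Here $\Psi_s(R)$ is $R^{1-2s}$, $\log R$ or $1$ according as $s<1/2$, $s=1/2$ or $s>1/2$. Under (K2$'$) the energy bound can be reversed. For $s=1/2$, the limit
$$
\G(u_0):=\lim_{R\to\infty}\frac{\E_K(u_0,[-R,R])}{\Psi_s(R)}
$$
is computed there for asymptotically homogeneous kernels, and \cite[Remark 2.6]{CP} asks whether it exists in general.

De Pas, Dipierro, Piccinini and Valdinoci \cite{DDPV} extended that theorem to degenerate wells, and to non-even potentials under a slow oscillation condition on $K$. They also proved lower bounds for the decay, which were sharpened in \cite{DDV}. These lower bounds require (K2$'$). Under (K2) alone the kernel may be truncated or have long gaps, and then no power of $|x|$ need describe the solution. For general symmetric L\'evy measures, Bouin and Coville \cite{BC} constructed travelling fronts when the wells have different depths.

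Related decay problems have been studied for specific classes of tails. We mention fronts of convolution equations \cite{CC}, eigenfunctions of non-local Schr\"odinger operators \cite{KL,KMPZ,KSS}, and maxima of branching processes \cite{NZ,Pr,Ho}. Here we fix no such class, and compare the solution with objects built directly from $L$.

\section{Main results}

For bounded $u$, we understand $Lu$ as a distribution. This is legitimate because $L\varphi\in L^1$ for $\varphi\in C_c^\infty$. Solutions of \eqref{EL} with values in $[-1,1]$ are $C^1$ and Lipschitz (Lemma \ref{reg}). Under (K2) they are therefore pointwise solutions of class $C^{1+2s+\alpha}$ for some $\alpha>0$, by \cite[Proposition 3.13]{CP}.

\begin{dfn}
A \emph{layer} is a non-decreasing solution $u$ of \eqref{EL} with $u(\pm\infty)=\pm1$, normalized by $u(0)=0$. A function $u$ is a \emph{class A minimizer} if, for each bounded interval $\Omega$, the energy $\E_K(u,\Omega)$ is finite and does not exceed $\E_K(v,\Omega)$ for any measurable $v$ equal to $u$ outside $\Omega$.
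\end{dfn}

We write $f\asymp g$ if $cg\le f\le Cg$. The positive constants $c,C$ may depend on $K$ and $W$. For $x>0$ and $\xi\in\R$ set
$$
T(x):=\int_x^\infty K,\qquad h(x):=\int_\R\min\Big\{1,\frac{z^2}{x^2}\Big\}K(z)\,dz,\qquad\psi(\xi):=\int_\R(1-\cos\xi z)K(z)\,dz.
$$
For $m>0$, let $G_m$ be the convolution kernel of $(m-L)^{-1}$, that is $\widehat G_m=1/(m+\psi)$. Then $mG_m$ is an even probability density, with tail
$$
H_m(x):=m\int_x^\infty G_m.
$$
We call $T$ \emph{subexponential} if $T>0$ and $\mathbb P(\xi_1+\xi_2>x)\sim2\mathbb P(\xi_1>x)$ as $x\to\infty$, where $\xi_1,\xi_2\ge1$ are independent with tail $T(x)/T(1)$.

\begin{thm}\label{T1}
Assume {\rm(K0), (K1)} and {\rm(W1)--(W3)}. There exists exactly one layer $u_0$. It is a class A minimizer, $u_0'>0$, and every solution $\R\to[-1,1]$ of \eqref{EL} with limits $\pm1$ at $\pm\infty$ is a translate of $u_0$. Moreover,
\begin{equation}\label{decay}
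1-u_0(x)\asymp H_{m_+}(x),\qquad1+u_0(-x)\asymp H_{m_-}(x)\qquad\text{for }x\ge0.
\end{equation}
For $R\ge1$,
\begin{equation}\label{energy}
\E_K(u_0,[-R,R])=2\int_1^{2R}T-D(R),\qquad c\int_1^RT^2-C\le D(R)\le C\int_1^RT^2+C,
\end{equation}
and $D(R)$ has a finite limit as $R\to\infty$ if and only if $T\in L^2(1,\infty)$.

Finally, the following hold as $x\to+\infty$, and symmetrically at $-\infty$.
\begin{enumerate}
\item[(a)] If $T$ is subexponential, then $1-u_0(x)\sim2T(x)/m_+$.
\item[(b)] If $\int_\R(\cosh\gamma z-1)K(z)\,dz=m_+$ and $\int_1^\infty ze^{\gamma z}K(z)\,dz<\infty$ for some $\gamma>0$, then $1-u_0(x)\sim Ae^{-\gamma x}$ for some $A>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Case (b) covers all compactly supported kernels. Case (a) covers all kernels satisfying (K2$'$). Indeed, for those $T(2x)\asymp T(x)$ and $T(x+1)\sim T(x)$, which together imply subexponentiality \cite[Chapter 3]{FKZ}.

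The new content of Theorem \ref{T1} lies in the estimates. Existence, minimality and uniqueness are obtained by variants of known methods, and we prove them to keep the paper self-contained in this generality.
\end{rem}

The question in \cite[Remark 2.6]{CP} can now be answered completely.

\begin{cor}\label{corG}
Assume {\rm(K1), (K2)} and {\rm(W1)--(W3)}. If $s=1/2$, then
$$
\E_K(u_0,[-R,R])=2\int_1^RzK(z)\,dz+O(1),
$$
so $\G(u_0)$ exists if and only if $(\log R)^{-1}\int_1^RzK(z)\,dz$ converges. If $s<1/2$, then $\G(u_0)$ exists if and only if $x^{2s}T(x)$ has a limit $l$, and in that case $\G(u_0)=2^{2-2s}l/(1-2s)$. For each $s\le1/2$ there is a kernel satisfying {\rm(K2$'$)} for which $\G(u_0)$ does not exist.
\end{cor}

The derivative is more delicate, since it is sensitive to the gaps of $K$. Put $\m:=m_-\chi_{(-\infty,0)}+m_+\chi_{[0,\infty)}$, and let $g$ be the bounded solution of
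$$
(\m-L)g=\chi_{[-1,1]}.
$$
If $m_+=m_-=m$, for instance if $W$ is even, then simply $g(x)=\int_{x-1}^{x+1}G_m$.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, suppose that $K(z)\le\Lambda|z|^{-q}$ for $|z|\ge1$, with $q>1$. If $\beta>1/q$, then
\begin{equation}\label{der}
u_0'\asymp g\quad\text{in }\R.
\end{equation}
In particular, \eqref{der} holds for every kernel satisfying {\rm(K2)} when $\beta>1/(1+2s)$.

This range is optimal. For each $s\in(0,1)$ there are a kernel satisfying {\rm(K1), (K2)} and an even $W\in C^{2,1/(1+2s)}_{\rm loc}$ satisfying {\rm(W1)--(W3)} for which \eqref{der} is false.
\end{thm}

Thus, for $W\in C^{2,1}_{\rm loc}$, each of the three upper bounds in \eqref{old} is replaced by a two-sided estimate valid in the whole class (K2).

Our last result removes (W3). For $f=T$ or $f=h$, write $f^{-1}(y):=\inf\{x>0:f(x)\le y\}$.

\begin{thm}\label{T3}
Assume {\rm(K0), (K1), (W1)} and {\rm(W2)}. Layers exist. Every layer $u$ is a class A minimizer with $u'>0$, and
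\begin{equation}\label{lead}
\E_K(u,[-R,R])=(2+o(1))\int_1^{2R}T+O(1)\qquad\text{as }R\to\infty.
\end{equation}
Suppose also that $W(r)\asymp(1-r)^{p+1}$ on $[0,1]$, with $p>1$. Define $X(\varepsilon)$ by $u(X(\varepsilon))=1-\varepsilon$, and let
$$
Y(\varepsilon):=h^{-1}(\varepsilon^{p-1})+\sum_{0\le k\le\log_2\log_2(1/\varepsilon)}T^{-1}\big(\varepsilon^{\,p-1+2^{-k}}\big).
$$
Then, for small $\varepsilon>0$,
\begin{equation}\label{deg}
C^{-1}Y(C\varepsilon)\le X(\varepsilon)\le C\,Y(\varepsilon/C).
\end{equation}
\end{thm}

\begin{rem}
If $K$ has compact support, \eqref{deg} reads $1-u(x)\asymp x^{-2/(p-1)}$ for large $x$. If $K(z)\asymp|z|^{-1-\alpha}$ at infinity, for any $\alpha>0$, it reads
$$
1-u(x)\asymp x^{-\min\{\alpha/p,\;2/(p-1)\}}.
$$
For $\alpha=2s$ this is the rate found in \cite{DDPV}. For a general kernel, \eqref{deg} determines the profile up to constant dilations of both variables. We make no uniqueness claim without (W3).
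\end{rem}

Section \ref{Sreg} introduces the resolvent and proves the regularity of solutions. Section \ref{Saux} contains comparison results, estimates for $H_m$ and a first integral. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S1}, \ref{S2} and \ref{S3}.

\section{The resolvent and the regularity of solutions}\label{Sreg}

\subsection{Linear equations}

By the L\'evy-Khintchine theorem \cite{Sa}, there are even probability measures $P_t$ with $\widehat P_t=e^{-t\psi}$. Hence $G_m=\int_0^\infty e^{-mt}P_t\,dt$ is an even positive measure of mass $1/m$, non-increasing in $m$.

Let $0\le J\le K$ be even, with $j:=\int J<\infty$, and let $G^0_m$ denote the resolvent kernel of $K-J$. Taking Fourier transforms, one verifies that
\begin{gather}
G_m=\sum_{n\ge0}(G^0_{m+j})^{*(n+1)}*J^{*n},\label{split}\\
G_m-G_m^0=G_m^0*(J*G_m-jG_m),\qquad\text{whence }\ \|G_m-G_m^0\|_1\le2j/m^2,\label{pert}\\
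G_m=\sum_{n\ge1}(m'-m)^{n-1}G_{m'}^{*n}\qquad\text{for }m'>m.\label{resid}
\end{gather}

\begin{lem}\label{res}
\begin{enumerate}
\item[(i)] $G_m$ is an $L^1$ function with a positive lower bound on each compact set.
\item[(ii)] For $w,f\in L^\infty+L^2$, we have $(m-L)w=f$ if and only if $w=G_m*f$.
\item[(iii)] If $m<m'$ and $0\le f\le1$, then $G_m*f\le C(G_{m'}*f)^{m/(2m')}$, with $C=C(m,m')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In \eqref{split}, only the term $n=0$ can have a singular part. Its mass is $1/(m+j)$, and $j$ can be arbitrarily large by (K0). The function $\min\{G_{2m},1\}^{*2}$ is continuous and positive at $0$, so the lower bound follows from \eqref{resid}.

(ii) The operator $L$ is bounded from $W^{2,r}$ to $L^r$ for $r=1,2$. By density, $G_m*\varphi$ is therefore an admissible test function when $\varphi\in C_c^\infty$. Now use $(m-L)(G_m*\varphi)=G_m*(m-L)\varphi=\varphi$.

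(iii) With $\theta=m/(2m')$ we have $e^{-mt}P_t*f\le e^{-mt/2}(e^{-m't}P_t*f)^\theta$. Apply H\"older's inequality in $t$.
\end{proof}

Let $\D:=\{w\in L^\infty:Lw\in L^\infty\}$. By (i) and (ii), the elements of $\D$ are uniformly continuous.

\subsection{Semilinear equations}

From now on,
$$
M:=1+2\max_{[-1,1]}|W''|,\qquad F(r):=Mr-W'(r).
$$
On $[-1,1]$ we have $0<F'\le2M$, and $F(\pm1)=\pm M$. For $|u|\le1$, equation \eqref{EL} is equivalent to
\begin{equation}\label{fix}
u=G_M*F(u).
\end{equation}

\begin{lem}\label{reg}
Let $u:\R\to[-1,1]$ solve \eqref{EL}. Then $u'\in\D$ and $Lu'=W''(u)u'$. If $u$ is a layer, then $u'>0$. The bound on $\|u'\|_\infty$ is uniform over the kernels $K\chi_{[-n,n]}$ with $n$ large.
\end{lem}

\begin{proof}
Choose $\phi\in C_c^\infty$ with $\|G_M-\phi\|_1<1/(4M)$. By \eqref{pert}, the same $\phi$ works for the truncated kernels. From \eqref{fix},
$$
\|u(\cdot+t)-u\|_\infty\le M\|\phi'\|_1|t|+\tfrac12\|u(\cdot+t)-u\|_\infty.
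$$
So $u$ is Lipschitz and $u'=G_M*(F'(u)u')$. The remaining claims follow from Lemma \ref{res}.
\end{proof}

\section{Auxiliary results}\label{Saux}

\subsection{Comparison principles}

\begin{lem}\label{mp}
Let $w\in\D$ and $c>0$. If $Lw\ge cw$ a.e.\ in $\{w>0\}$, then $w\le0$.
\end{lem}

\begin{proof}
Suppose that $S:=\sup w>0$. For large $m$ we have $(m-L)w\le mS-cS/2$ a.e. This holds by hypothesis where $w>S/2$, and by the boundedness of $Lw$ elsewhere. Convolving with $G_m$ gives $w\le S-cS/(2m)$, a contradiction.
\end{proof}

Let $b\in L^\infty$ with $\inf b>0$, and take $m\ge\sup b$. The equation $(b-L)w=f$ reads $w=G_m*f+G_m*((m-b)w)$. Thus $(b-L)^{-1}$ is given on $L^\infty$ by a Neumann series of positive integral operators. The next lemma is a version of the principle of small perturbations from criticality theory, see \cite{Pi}.

\begin{lem}\label{small}
Let $w,\phi\in\D$ be positive and let $E\subset\R$ be open, with $w\asymp\phi$ outside $E$. Suppose that in $E$
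$$
(b-L)\phi=0,\qquad(b-V-L)w=0,\qquad|V|\le\tfrac12\inf b.
$$
If $Z:=(b-L)^{-1}(|V|\phi\chi_E)\le\phi/4$ in $\R$, then $w\asymp\phi$ in $\R$.
\end{lem}

\begin{proof}
The functions $\phi_\pm:=\phi\pm2Z$ lie between $\phi/2$ and $3\phi/2$. In $E$ we have
$$
\pm(b-V-L)\phi_\pm=2|V|\phi\mp V\phi_\pm\ge0.
$$
Apply Lemma \ref{mp} to $w-C\phi_+$ and to $c\phi_--w$, with constants chosen so that both are non-positive outside $E$.
\end{proof}

\subsection{The tail of the resolvent kernel}

In this subsection $H=H_m$ and $G=G_m$. Note that $H=mG*\chi_{(-\infty,0)}$ decreases strictly from $1$ to $0$, and that $(m-L)H=m\chi_{(-\infty,0)}$. Inequality \eqref{key} below takes the place of any regularity assumption on the tail of $K$.

\begin{lem}
For $x,y\in\R$ and $\alpha>0$,
\begin{gather}
H(x-y)H(y)\le H(x),\label{submult}\\
mG*H^{1+\alpha}\le(1+1/\alpha)H.\label{key}
\end{gather}
Moreover,
\begin{equation}\label{THh}
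H\ge cT\ \text{ in }[1,\infty),\qquad H\le Ch\ \text{ in }(0,\infty).
\end{equation}
\end{lem}

\begin{proof}
The function $w=H(y)H(\cdot-y)-H$ is non-positive in $(-\infty,y]$ and satisfies $Lw\ge mw$ in $(y,\infty)$. So Lemma \ref{mp} gives \eqref{submult}.

Next, write $H^{1+\alpha}=(1+\alpha)\int\chi_{(-\infty,y)}H(y)^\alpha|H'(y)|\,dy$. By \eqref{submult},
$$
mG*H^{1+\alpha}(x)=(1+\alpha)\int H(x-y)H(y)^\alpha|H'(y)|\,dy\le(1+\alpha)H(x)\int H^{\alpha-1}|H'|,
$$
which is \eqref{key}.

Take $J=K\chi_{\{|z|>1\}}$ in \eqref{split} and keep only the term $n=1$. Since $(G^0_{m+j})^{*2}$ is even, we get $H\ge\frac{m}{2(m+j)^2}T$ in $[1,\infty)$. Finally, the truncation inequality for characteristic functions gives
$$
2H(x)\le\frac x2\int_{-2/x}^{2/x}\frac{\psi}{m+\psi}\,d\xi\le\frac{4h(x)}m,
$$
because $\psi(\xi)\le2h(x)$ for $|\xi|\le2/x$.
\end{proof}

In two cases the asymptotics of $H$ follow from classical results. Put $\kappa(\gamma):=\int_\R(\cosh\gamma z-1)K(z)\,dz$. When this is finite, $\int e^{\gamma x}dP_t=e^{t\kappa(\gamma)}$, see \cite[Theorem 25.17]{Sa}.

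\begin{lem}\label{classical}
If $T$ is subexponential, then $H\sim T/m$ at $+\infty$.

If $\kappa(\gamma)=m$ and $\int_1^\infty ze^{\gamma z}K<\infty$ for some $\gamma>0$, then, with $\kappa'(\gamma)=\int_\R z\sinh(\gamma z)K(z)\,dz$,
\begin{equation}\label{renewal}
\lim_{x\to+\infty}\int_x^{x+l}e^{\gamma y}G(y)\,dy=\frac l{\kappa'(\gamma)}\qquad\text{for every }l>0.
\end{equation}
Consequently $e^{\gamma x}H(x)$ has a positive finite limit at $+\infty$, and $G*\chi_{[-1,1]}\asymp e^{-\gamma|x|}$.
\end{lem}

\begin{proof}
Use \eqref{split} with $J=K\chi_{\{|z|>1\}}$. It shows that $mG$ is the law of $\eta_0+\sum_{i=1}^N(\xi_i+\eta_i)$, with all variables independent. Here $\xi_i$ has density $J/j$, the variable $N$ is geometric with mean $j/m$, and $\eta_i$ has density $(m+j)G^0_{m+j}$. The last density has a finite exponential moment, because $K-J$ has compact support.

We use two facts from \cite[Chapter 3]{FKZ}. Adding an independent variable with an exponential moment does not change a subexponential right tail asymptotically. The right tail of a geometric sum of i.i.d.\ subexponential variables is asymptotic to $\mathbb EN$ times that of one summand. Together they give $H\sim(j/m)(T/j)$.

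In the second case, $\varrho:=me^{\gamma x}G_{2m}$ is a probability density with mean $\kappa'(\gamma)/m\in(0,\infty)$. By \eqref{resid}, $me^{\gamma x}G=\sum_{n\ge1}\varrho^{*n}$. Blackwell's renewal theorem on the line \cite[XI.9]{Fe} states that the mass of this sum on $[x,x+l]$ tends to $l$ divided by the mean. This is \eqref{renewal}.
\end{proof}

\subsection{A first integral}

Note that
\begin{equation}\label{hT}
2T(x)\le h(x)=\frac4{x^2}\int_0^xzT(z)\,dz\le4h(2x).
\end{equation}
The identity below is the Euler-Lagrange equation of the energy written in terms of the inverse of $u$, a point of view due to \cite{AB}. See \cite{CSM,CS,BS} for related Hamiltonian identities.

\begin{lem}
Every layer $u$ satisfies
\begin{equation}\label{first}
W(u(x))=\iint_{r<x<t}T(t-r)\,u'(r)u'(t)\,drdt\qquad\text{for all }x\in\R.
\end{equation}
\end{lem}

\begin{proof}
Let $w$ be a mollification of $u$. First replace $K$ by $K\chi_{\{|z|>\delta\}}$, so that $T$ is bounded and $Lw(t)=\int\operatorname{sign}(r-t)T(|r-t|)w'(r)\,dr$. Multiply by $w'(t)$ and integrate over $t>x$. The region $r>x$ contributes nothing, by antisymmetry. Hence
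$$
-\int_x^\infty w'Lw=\iint_{r<x<t}T(t-r)w'(r)w'(t)\,drdt.
$$
Letting $\delta\to0$, we obtain the same identity for $K$.

As the mollification is removed, $Lw\to W'(u)$ uniformly, and $w'\to u'$ both uniformly and in $L^1$. By \eqref{hT}, the function $T(t-r)\chi_{\{r<x<t\}}$ belongs to $L^1(\R^2)+L^\infty(\R^2)$. So both sides pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S1}

\subsection{Existence and minimality}

This subsection does not use (W3). Let
$$
B(u,\varphi):=\frac12\iint(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dxdy.
$$

\begin{prop}\label{exist}
There exists a layer.
\end{prop}

\begin{proof}
\emph{Step 1.} Suppose that $K$ has compact support. We minimize $\E_K(\cdot,\R)$ among non-decreasing functions with limits $\pm1$. A Lipschitz competitor shows that the infimum is finite. Translate a minimizing sequence so that its elements change sign at $0$. By Helly's theorem and Fatou's lemma, a subsequence converges to a function $u$ whose energy does not exceed the infimum. Since $xu(x)\ge0$ and $W(u)\in L^1$, the limits of $u$ are $\pm1$. Hence $u$ is a minimizer.

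As $W\ge0$ is of class $C^2$, we have $|W'|^2\le CW$ on $[-1,1]$. So $W'(u)\in L^2$. Let $\varphi$ be the unique minimizer of
$$
\mathcal J(\varphi):=B(u,\varphi)+\frac12B(\varphi,\varphi)+\int\Big(W'(u)\varphi+\frac M2\varphi^2\Big)
$$
in the Hilbert space $\{\varphi\in L^2:B(\varphi,\varphi)<\infty\}$. Then $(M-L)(u+\varphi)=F(u)$. Thus $u+\varphi=G_M*F(u)$ is non-decreasing with limits $\pm1$. By the minimality of $u$ and Taylor's formula,
$$
0\le\E_K(u+\varphi,\R)-\E_K(u,\R)\le\mathcal J(\varphi).
$$
Since $\mathcal J(0)=0$, it follows that $\varphi=0$. So $u$ is a layer.

\emph{Step 2.} For general $K$, let $u_n$ be a layer for $K\chi_{[-n,n]}$. By Lemma \ref{reg} and \eqref{pert}, a subsequence converges locally uniformly to a non-decreasing solution $u$ of \eqref{fix} with $u(0)=0$. Integrating \eqref{first}, we get
$$
\int_{-R}^RW(u_n)\le2\|u_n'\|_\infty\int_0^1zT(z)\,dz+2\sup_{z\ge1}\big(\min\{z,2R\}T(z)\big).
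$$
The right-hand side is $o(R)$, uniformly for large $n$. Hence $W(u(\pm\infty))=0$, and so $u(\pm\infty)=\pm1$.
\end{proof}

Under (K2), the next statement follows from \cite[Theorem 3]{CP}. Our proof is a discrete form of the calibration argument of \cite{CEF}.

\begin{prop}\label{minim}
Every layer $u$ is a class A minimizer.
\end{prop}

\begin{proof}
Since $u$ is Lipschitz, $\E_K(u,\Omega)<\infty$. Let $v$ be a competitor of finite energy. By truncation we may assume $|v|\le1$.

Given $\delta>0$, take solutions $u=w_0\le w_1\le\dots\le w_n\equiv1$ with $w_{k+1}-w_k\le\delta$ in $\Omega$, all but the last being translates of $u$. Set $v_k=\min\{v,w_k\}$ and $\varphi_k=v_{k+1}-v_k\in[0,\delta]$. Then $\varphi_k$ vanishes outside $\Omega$, and $v_k=w_k$ wherever $\varphi_k>0$. Since $w_k-v_k\ge0$, this implies $B(w_k-v_k,\varphi_k)\le0$. Testing the equation of $w_k$ with mollifications of $\varphi_k$ and passing to the limit, we obtain
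$$
B(v_k,\varphi_k)\ge B(w_k,\varphi_k)=-\int W'(w_k)\varphi_k=-\int W'(v_k)\varphi_k.
$$
By Taylor's formula, $\E_K(v_{k+1},\Omega)-\E_K(v_k,\Omega)\ge-\frac{M\delta}2\int\varphi_k$. Sum over $k$, use $\sum_k\varphi_k\le2$, and let $\delta\to0$. This gives $\E_K(v,\Omega)\ge\E_K(\min\{v,u\},\Omega)$.

Symmetrically, taking the maximum with $u$ does not increase the energy. The two operations in succession transform $v$ into $u$.
\end{proof}

\subsection{Uniqueness}

Assume (W3) and fix a layer $u_0$. We use the sliding method. Let $w:\R\to[-1,1]$ be a solution with limits $\pm1$. By \eqref{fix}, $|w|<1$. Choose $\delta>0$ such that $W''\ge c$ on $\{1-\delta\le|r|\le1\}$. Then choose $a>0$ such that $\pm w(\pm x)\ge1-\delta$ for $x\ge a$.

Let $t$ be the least number for which $u_t:=u_0(\cdot+t)\ge w$ in $[-a,a]$. Equality then holds at some point $x_0$. Wherever $w>u_t$, both values lie within $\delta$ of the same well. For $x>a$, this uses $u_t(x)\ge u_t(a)\ge w(a)$. Hence $L(w-u_t)\ge c(w-u_t)$ on that set, and Lemma \ref{mp} gives $w\le u_t$ in $\R$. Finally, $G_M*(F(u_t)-F(w))$ vanishes at $x_0$, which forces $w\equiv u_t$.

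\subsection{Decay estimates}

Replacing $u_0(x)$ by $-u_0(-x)$ and $W(r)$ by $W(-r)$ exchanges the two ends, so we only consider $+\infty$. Let $m=m_+$, $H=H_m$ and $v=1-u_0$. Then
$$
(m-V-L)v=0,\qquad V:=m+W'(u_0)/v,\qquad|V|\le Cv^\beta.
$$
In particular $Lv\ge\frac m2v$ on a right half-line. Lemma \ref{mp} gives $v\le CH_{m/2}$, and then Lemma \ref{res}(iii) gives $v\le CH^{1/4}$. Hence $|V|\le CH^{2\alpha}$ with $\alpha=\beta/8$. By \eqref{key},
$$
G_m*\big(|V|H\chi_{(a,\infty)}\big)\le CH(a)^\alpha\,G_m*H^{1+\alpha}\le H/4
$$
for large $a$. Lemma \ref{small}, with $E=(a,\infty)$, yields $v\asymp H$ in $\R$. This proves \eqref{decay}.

For (a) and (b), write $v=G_m*f$ with
$$
f=mv+W'(u_0)=\int\chi_{(-\infty,y)}\big(m-W''(u_0(y))\big)u_0'(y)\,dy.
$$
It follows that
$$
\frac{v(x)}{H(x)}=\frac1m\int\frac{H(x-y)}{H(x)}\big(m-W''(u_0(y))\big)u_0'(y)\,dy.
$$
By \eqref{submult}, the integrand is dominated by $Cv^\beta u_0'/H\le Cv^{\beta-1}|v'|\in L^1$.

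In case (a), Lemma \ref{classical} gives $H(x-y)/H(x)\to1$, because subexponential tails satisfy $T(x-y)\sim T(x)$. Therefore $v/H\to\frac1m\int_{-1}^1(m-W'')=2$, and $v\sim2T/m$. In case (b) the quotient tends to $e^{\gamma y}$. So $v/H$ converges, and its limit is positive by \eqref{decay}.

\subsection{Energy estimates}\label{Sen}

For the moment let $u$ be any layer, without assuming (W3). Let $I=[-R,R]$ with $R\ge1$. Let $\nu$ be the measure $u'(r)u'(t)\,drdt$ on $\{r<t\}$, which has mass $2$. For $z>0$,
$$
(u(y+z)-u(y))^2=2\nu\{y<r<t<y+z\}.
$$
Together with \eqref{first} and Tonelli's theorem, this gives
$$
\E_K(u,I)=\int\Big(\int_{t-r}^\infty\omega(z,r,t)K(z)\,dz\Big)d\nu,
$$
where
$$
\omega(z,r,t):=\big|\{y\in(t-z,r):y\in I\text{ or }y+z\in I\}\big|+\big|[r,t]\cap I\big|.
$$
Clearly $\omega\le z$. Also $\omega\le2R$, since the intervals $(t-z,r)$, $[r,t]$ and $(t,r+z)$ are disjoint. If $r,t\in I$, the excluded values of $y$ are those with $R-z<y<-R$, so in that case $\omega=\min\{z,2R\}$.

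Set $N(z):=\nu\{t-r\ge z\}$ and
$$
\Phi(R):=\int_1^\infty\min\{z,2R\}K(z)\,dz=T(1)+\int_1^{2R}T,\qquad A(R):=\int_1^\infty\min\{z,2R\}K(z)N(z)\,dz.
$$
The constant $C_0:=\int_0^1zK(z)\,\nu\{t-r<z\}\,dz$ is finite, because $\nu\{t-r<z\}\le2\|u'\|_\infty z$. Replacing $\omega$ by $\min\{z,2R\}$, we find
\begin{equation}\label{exact}
\E_K(u,I)=2\Phi(R)+C_0-A(R)-e(R),\qquad0\le e(R)\le\Phi(R)\,\nu(\R^2\setminus I^2)+o(1).
\end{equation}
Here $o(1)$ is the part of $C_0$ that comes from $(r,t)\notin I^2$. Since $N(z)\to0$ and $\nu(\R^2\setminus I^2)\to0$, formula \eqref{lead} follows.

Now assume (W3). By \eqref{decay} and \eqref{THh}, $\nu(\R^2\setminus I^2)\le Ch(R)$. Similarly, for $z\ge1$,
$$
cT(z)\le1-u_0(z)=\nu\{r<0,\ t>z\}\le N(z)\le Ch(z/2)\le Ch(z).
$$
We have $A(R)=\int_0^{2R}\int_{\max\{y,1\}}^\infty KN\,dz\,dy$. For $y\ge1$, the inner integral lies between $cT(y)^2$ and $CT(y)h(y)\le Ch(y)^2$. By \eqref{hT} and the monotonicity of $h$, we also have $\Phi(R)h(R)\le C+C\int_1^{2R}h^2$.

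Again by \eqref{hT}, $h(x)\le Cx^{-2}+\frac4x\int_1^xT$ for $x\ge1$. Hardy's inequality and the monotonicity of $T$ then give
$$
\int_1^{2R}h^2\le C+C\int_1^{2R}T^2\le C+C\int_1^RT^2.
$$
Inserting these bounds in \eqref{exact} proves \eqref{energy}.

If $T\notin L^2(1,\infty)$, then $D(R)\to\infty$. If $T\in L^2(1,\infty)$, then $A$ is bounded and monotone. In this case $h\in L^2(1,\infty)$ as well, so $h(R)=o(R^{-1/2})$, while $\Phi(R)=O(R^{1/2})$. Thus $e(R)\to0$ and $D(R)$ converges. Theorem \ref{T1} is proved.

\begin{proof}[Proof of Corollary \ref{corG}]
Under (K2), $T(x)\le Cx^{-2s}$. For $s=1/2$, we have $T\in L^2(1,\infty)$, and integration by parts gives $\int_1^{2R}T=\int_1^RzK+O(1)$.

For $s<1/2$, we have $D(R)=o(R^{1-2s})$. By the monotone density theorem \cite[Theorem 1.7.2]{BGT} and its elementary converse, $R^{2s-1}\int_1^RT\to l/(1-2s)$ if and only if $x^{2s}T(x)\to l$.

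Finally, take $K(z)=\big(2+\sin\log\log(e+|z|)\big)|z|^{-1-2s}$ and write $\vartheta=\log\log R$. Then $2sR^{2s}T(R)=2+\sin\vartheta+o(1)$. For $s=1/2$,
$$
\frac1{\log R}\int_1^RzK(z)\,dz=2+\frac{\sin\vartheta-\cos\vartheta}2+o(1).
$$
Neither expression converges.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S2}

Let $m=\min\{m_+,m_-\}$, $H=H_m$ and $\Res=(\m-L)^{-1}$. Put $g_m=G_m*\chi_{[-1,1]}$ and $g_M=G_M*\chi_{[-1,1]}$. We shall apply Lemma \ref{small} to $u_0'$ and $g$. The main task is to bound how small $g_m$ can become inside the gaps of $K$.

\subsection{Lower bounds in the gaps of the kernel}

By Lemma \ref{mp}, an inequality $g_m(\cdot+y)\ge\theta g_m$, with $\theta>0$ constant, holds in $\R$ as soon as it holds in $[-1,1]$. We use this twice. First, it gives $g_m(x+y)\ge cg_m(x)$ for all $x$ and all $|y|\le1$. Exchanging the variables and using $g_m\le1/m$, we get $g_m(x+y)\ge cg_m(y)g_m(x)$ for $|x|\le1$ and all $y$. The second application extends this to all $x$.

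Therefore, for a large constant $A$, the even continuous function
$$
\ell:=\log(A/g_m)\ge1
$$
is subadditive. Let $\Gamma(r):=\max_{[-r,r]}\ell$. By subadditivity, $\Gamma(r)\le Cr$ for $r\ge1$.

\begin{lem}\label{gap}
For large $r$,
$$
\Gamma(r)^q\le\frac C{H(r)}\log\frac1{H(r)}.
$$
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that $g_m(y)\le C|y|^{-q}$. Let $d(x)=(R^2+x^2)^{1/2}$ with $R\ge2$, and let $\eta=d^{-q}$. In the integral defining $L\eta(x)$, the region $|z|\le d(x)/2$ contributes at most $Ch(R)\eta(x)$, by Taylor's formula. The rest contributes at most $Cd(x)^{-q}\|\eta\|_1\le CR^{1-q}\eta(x)$. So $L\eta\le m\eta$ for large $R$, and Lemma \ref{mp} gives $g_m\le C\eta$.

\emph{Step 2.} Put
$$
\tau=H(r),\qquad b=\frac{2q}{q-1}\log\frac1\tau,\qquad S=\{y\ge r:\ell(y)\le b\}.
$$
We have $\int_r^\infty g_m\ge\tau/m$, whereas
$$
\int_{[r,\infty)\setminus S}g_m\le\int_0^\infty\min\{Ae^{-b},Cy^{-q}\}\,dy\le C\tau^2.
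$$
For large $r$, Step 1 therefore yields $\int_Sy^{-q}\,dy\ge c\tau$.

\emph{Step 3.} We pack translates of $S$ into $[r,\infty)$. Let $x_0=0$. For each integer $k\ge1$ with $3kb\le\Gamma(r)$, choose $x_k\in[0,r]$ with $\ell(x_k)=3kb$. This is possible by continuity, as $\ell(0)\le3b$ for large $r$.

Since $\ell$ is even and subadditive, $|\ell-3kb|\le b$ on $x_k+S$. Hence these sets are pairwise disjoint, and there are at least $\Gamma(r)/(3b)$ of them. The integral of $y^{-q}$ over each is at least $c\tau$, because $x_k+y\le2y$ for $y\in S$. Thus
$$
\Gamma(r)\,\tau/b\le C\int_r^\infty y^{-q}\,dy\le Cr^{1-q}.
$$
We conclude that $\Gamma(r)^q\le C\Gamma(r)r^{q-1}\le Cb/\tau$.
\end{proof}

\subsection{The two-sided estimate}

\begin{lem}\label{occ}
For every $r>0$, we have $\Res(g\chi_{[-r,r]})\le C\Gamma(r)g$ in $\R$.
\end{lem}

\begin{proof}
The positive operator $\mathcal Pw:=G_M*((M-\m)w)$ has norm less than $1$ on $L^\infty$, and $g=\sum_{n\ge0}\mathcal P^ng_M$. Since $M-\m\ge M/2$, for every $N\ge1$ we have
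$$
\Res g=\sum_{k\ge0}\mathcal P^k(G_M*g)\le\frac2M\sum_{k\ge1}\mathcal P^kg=\frac2M\sum_{n\ge1}n\,\mathcal P^ng_M\le C\big(Ng+e^{-cN}\big).
$$
By Lemma \ref{res}(iii), $g\ge g_M\ge e^{-C\ell}$. Taking $N$ to be a large multiple of $\ell(x)$, we get $\Res g\le C\ell g$. This proves the assertion in $[-r,r]$.

Outside that interval, $(\m-L)\big(\Res(g\chi_{[-r,r]})-C\Gamma(r)g\big)\le0$. So Lemma \ref{mp} extends the inequality to $\R$.
\end{proof}

By Lemma \ref{reg}, $(\m-V-L)u_0'=0$ with $V=\m-W''(u_0)$. By \eqref{decay}, $|V(x)|\le CH(|x|)^\beta$. Define $r_k$ by $H(r_k)=2^{-k}$, and let $E=\{|x|>r_n\}$. For large $n$, Lemmas \ref{occ} and \ref{gap} give
$$
\Res(|V|g\chi_E)\le Cg\sum_{k\ge n}2^{-k\beta}\Gamma(r_{k+1})\le Cg\sum_{k\ge n}k^{1/q}\,2^{-k(\beta-1/q)}.
$$
Since $\beta>1/q$, this is at most $g/4$ once $n$ is large enough. Both $u_0'$ and $g$ are positive and continuous, so they are comparable outside $E$. Lemma \ref{small} now proves \eqref{der}.

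\subsection{A counterexample at the critical exponent}

Let $q=1+2s$, $\beta=1/q$ and
$$
W(r)=\frac{(1-|r|)^2}2-\frac{(1-|r|)_+^{2+\beta}}{2+\beta}.
$$
Both one-sided derivatives vanish at $0$, and $W''(r)=1-(1+\beta)(1-|r|)_+^\beta$. So $W$ is an admissible even potential, with $m_\pm=1$. Writing $G=G_1$, we have
$$
u_0'=(1+\beta)\,G*\big((1-|u_0|)^\beta u_0'\big).
$$
By \eqref{decay} and \eqref{THh}, $1-|u_0|\ge cT(a)$ in $[-a,a]$ for $a\ge1$. Hence \eqref{der} would imply that
$$
Q(K,a):=T(a)^\beta\,\frac{G*(g\chi_{[-a,a]})(a/2)}{g(a/2)}
$$
is bounded for $a\ge1$. We construct a kernel for which it is not.

\begin{lem}\label{bump}
Let $K^0$ be a compactly supported kernel satisfying {\rm(K0), (K1)}. Let $J(z)=|z|^{-q}\chi_{\{a\le|z|\le a+b\}}$. There is $c>0$, depending only on $K^0$, such that for every $b\ge1$
$$
\liminf_{a\to\infty}Q(K^0+J,a)\ge cb^\beta.
$$
\end{lem}

\begin{proof}
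Let $G^0,g^0$ refer to $K^0$, and let $G,g,T$ refer to $K^0+J$. In this proof constants depend only on $K^0$, and $a\to\infty$ with $b$ fixed. By Lemma \ref{classical}, there is $\gamma>0$ such that $g^0\asymp e^{-\gamma|x|}$ and $G^0$ satisfies \eqref{renewal}.

Consider the $a$-periodic weight $\pi(x)=e^{-\gamma\operatorname{dist}(x,a\mathbb Z)}$, and give $L^\infty$ the norm $\|f\|=\sup|f|/\pi$. We have $\pi(x-y)\le e^{\gamma|y|}\pi(x)$ and $e^{-\gamma a/2}\le\pi\le1$. Therefore
$$
G^0*\pi\le\pi\int_{-a}^ae^{\gamma|y|}G^0(y)\,dy+Ce^{-\gamma a}\le Ca\pi,\qquad J*\pi\le je^{\gamma b}\pi,
$$
where $j=\int J\le2ba^{-q}$. So the operator $\mathcal Af:=G^0*(J*f-jf)$ has norm at most $Caj(1+e^{\gamma b})=o(1)$.

By \eqref{pert}, $G*f=(\mathrm{Id}-\mathcal A)^{-1}(G^0*f)$. Since $\|g^0\|\le C$, it follows that
$$
\|g-g^0\|=o(1),\qquad\big\|G*(g\chi_{[-a,a]})-G^0*(g^0\chi_{[-a,a]})\big\|=o(a).
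$$
In particular $g(a/2)\le C\pi(a/2)$. On the other hand, \eqref{renewal} gives
$$
G^0*(g^0\chi_{[-a,a]})(a/2)\ge ce^{-\gamma a/2}\int_0^{a/2}e^{\gamma y}G^0(y)\,dy\ge ca\,\pi(a/2).
$$
So the fraction in the definition of $Q$ is at least $ca$ for large $a$. Finally, $T(a)^\beta\ge b^\beta/(a+b)$, because $\beta q=1$.
\end{proof}

Start from $K_0=|z|^{-q}\chi_{[-1,1]}$. Given $K_{n-1}$, use Lemma \ref{bump} to choose first $b_n$ and then $a_n$ so that $K_n=K_{n-1}+J_n$ satisfies $Q(K_n,a_n)>n$.

By \eqref{pert}, $Q(\cdot,a)$ is continuous under integrable perturbations of the kernel with small $L^1$ norm. We may therefore take $a_n$ so large that the inequalities $Q(K_n,a_i)>i$ persist for $i<n$. We also require that $\int J_n\le2^{-n}$ and that $a_n$ lies beyond the support of $K_{n-1}$.

The limit kernel $K$ satisfies (K1), (K2) and $Q(K,a_i)\ge i$ for all $i$. This completes the proof of Theorem \ref{T2}.

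\section{Proof of Theorem \ref{T3}}\label{S3}

In view of Lemma \ref{reg}, Propositions \ref{exist} and \ref{minim}, and Subsection \ref{Sen}, only \eqref{deg} remains to be proved. We deduce it from the first integral \eqref{first}.

Let $a=p-1$ and $d\mu=u'\,dx$. Set $X_n=X(2^{-n})$, so that $X_0=0$. Let $I_0=(-\infty,0]$, and for $n\ge1$ let $I_n=[X_{n-1},X_n]$ and $d_n=|I_n|$. Then $\mu(I_n)=2^{-n}$ for $n\ge0$, and $W(u)\asymp4^{-n}2^{-an}$ in $I_n$ for $n\ge1$.

For $t\in\R$ put $\rho(t)=T^{-1}(2^{-t})$ and $\sigma(t)=h^{-1}(2^{-t})$. These functions are non-decreasing, and by \eqref{hT}
\begin{equation}\label{geom}
\rho\le\sigma,\qquad\sigma(t+2)\ge2\sigma(t).
\end{equation}
With this notation,
$$
Y_n:=Y(2^{-n})=\sigma(an)+\sum_{0\le k\le\log_2n}\rho(an+2^{-k}n).
$$
By monotonicity, it suffices to show that $cY_{n-C}\le X_n\le CY_{n+C}$ for large $n$. As $a>0$, additive constants in the arguments of $\rho$ and $\sigma$ can be absorbed into the shift of $n$.

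\subsection{The lower bound}

\emph{Step 1.} Apply the weak type maximal inequality to $|X'|$ restricted to $[2^{-n},2^{1-n}]$. We find $\varepsilon_*$ in the middle half of this interval such that
$$
|X(\varepsilon)-X(\varepsilon_*)|\le C_12^nd_n|\varepsilon-\varepsilon_*|
$$
throughout the interval. Write \eqref{first} at $X(\varepsilon_*)$, using the values of $u$ as integration variables. With $\delta=2^{-n-2}$, we obtain
$$
C4^{-n}2^{-an}\ge\int_0^\delta y\,T(C_12^nd_ny)\,dy=\frac{\delta^2}4\,h(C_1d_n/4).
$$
Hence $X_n\ge d_n\ge c\sigma(an-C)$.

\emph{Step 2.} Let $2\le j\le n$. Write \eqref{first} at $X_{n-1}$, and keep only $t\in I_n$ and $r\in I_{n-j+1}$. This gives $T(X_n-X_{n-j})\le C2^{-an-j}$, that is,
\begin{equation}\label{jump}
X_n-X_{n-j}\ge\rho(an+j-C).
\end{equation}
In particular $X_n\ge\rho(an+n-C)$.

Fix an integer $A\ge a+2$. If $i\ge0$ and $A^{i+1}\le n$, apply \eqref{jump} with $n-A^i$ in place of $n$ and with $j=(A-1)A^i$. We get
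$$
X_{n-A^i}-X_{n-A^{i+1}}\ge\rho(an+A^i-C).
$$
Summing these inequalities,
$$
2X_n\ge\rho(an+n-C)+\sum_{i\ge0,\ A^{i+1}\le n}\rho(an+A^i-C).
$$
For $0\le k\le\log_2n$, the number $\rho(an+2^{-k}n-C)$ is dominated by one of the terms on the right. If $2^{-k}n>n/A^2$, use the first term. Otherwise use the least $i$ with $A^i\ge2^{-k}n$. Each term is used a bounded number of times. Together with Step 1, this proves $X_n\ge cY_{n-C}$.

\subsection{The upper bound}

\emph{Step 1.} Let $n\ge1$, and let $\mu_n$ be the restriction of $\mu$ to $(X_{n-1},\infty)$. It has mass $2^{1-n}$. By the maximal inequality, there is a point $x$ in the right half of $I_n$ such that
$$
\mu_n([x-z,x+z])\le C2^{-n}\min\{1,z/d_n\}\qquad\text{for all }z>0.
$$
Consider \eqref{first} at $x$. The region $r>X_{n-1}$ contributes at most
$$
\int_0^\infty K(z)\,\mu_n([x-z,x+z])^2\,dz\le C4^{-n}h(d_n).
$$
If $r\in I_{n-j}$ with $1\le j\le n$, and $t>x$, then $t-r\ge(X_n-X_{n-j})/2$. Therefore
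$$
c2^{-an}\le h(d_n)+\sum_{j=1}^n2^j\,T\Big(\frac{X_n-X_{n-j}}2\Big).
$$
Note that $\sum_{j=1}^n2^{j-\min\{2j,n\}}\le3$. So, for a large $C$, either $h(d_n)>2^{-an-C}$, or
$$
T\Big(\frac{X_n-X_{n-j}}2\Big)>2^{-an-\min\{2j,n\}-C}\qquad\text{for some }j.
$$
In both cases there is $j\in\{1,\dots,n\}$ such that
$$
X_n-X_{n-j}\le\sigma(an+C)+2\rho\big(an+\min\{2j,n\}+C\big).
$$

\emph{Step 2.} Iterate this inequality until the index reaches $0$. We obtain integers $0=S_0<S_1<\dots<S_l=n$ such that, with $j_i=S_{i+1}-S_i$,
$$
X_n\le\sum_{i<l}\sigma\big(a(n-S_i)+C\big)+2\sum_{i<l}\rho\big(a(n-S_i)+\min\{2j_i,n\}+C\big).
$$
Consider the first sum together with the terms of the second for which $4j_i\le aS_i$. By \eqref{geom}, their total is at most
$$
3\sum_{S=0}^\infty\sigma(an+C-aS/2)\le C\sigma(an+C).
$$

For the remaining indices, $S_{i+1}\ge(1+a/4)S_i$. So, for each $0\le k\le\log_2n$, only a bounded number of them satisfy $2^{-k-1}n<S_{i+1}\le2^{-k}n$. Since $j_i\le S_{i+1}$, the corresponding terms do not exceed $\rho(an+2^{-(k-1)_+}n+C)$. Summing over $k$ gives $X_n\le CY_{n+C}$, and Theorem \ref{T3} is proved.

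\end{document}
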